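\documentclass[leqno, fleqn, 12pt]{article}

\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcounter{stat}[section]
\renewcommand{\thestat}{\thesection.\arabic{stat}}
\newcommand{\head}[1]{\par\medskip\textbf{#1}\hspace{0.5em}}
\newcommand{\stat}[2]{\par\medskip\refstepcounter{stat}\label{#2}\textbf{\thestat. #1}\hspace{0.5em}}
\newcommand{\proof}{\par\textbf{\emph{Proof}.}\hspace{0.7em}}
\newcommand{\eproof}{\ $\blacksquare$\par}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\hE}{\hat{\mathcal E}}
\newcommand{\hS}{\hat{\mathcal S}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\lot}{\longleftarrow}

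\begin{document}

\title{Fredholm operators and classifying spaces:\\ slicing by dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\setlength{\parskip}{0pt}\tableofcontents}

\bigskip
{\small
The letter $H$ stands for a fixed separable complex Hilbert space of infinite dimension.
The sign $\oplus$ always means an orthogonal sum.
Closed subspaces are topologized by the norm distance between their projections,
and $\mathbf N=\{0,1,2,\ldots\}$.
}

\section{Introduction}\label{introduction}

\head{Two theorems of Segal.}
A Fredholm operator is invertible away from a subspace of finite dimension,
and Kuiper's theorem suggests that homotopy theory cannot see the invertible part.
Segal \cite{s2} turned this principle into two theorems and sketched their proofs.
They describe the spaces of self-adjoint and of arbitrary Fredholm operators
as classifying spaces of categories of finite-dimensional vector spaces,
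modeled on constructions of Quillen \cite{q}.
Ivanov \cite{i} proved in detail more precise statements,
in which the equivalences are induced by explicit functors.
These are Theorems A and F of \cite{i}, and we keep their letters.

The purpose of this note is to give a short proof of both.
The further results of \cite{i}, on Grassmannian bundles and Bott periodicity, are not treated here.

\head{Self-adjoint operators.}
For a self-adjoint operator $A$ write $\sigma(A)$ for the spectrum
and $P_I(A)$ for the spectral projection of an interval $I$.
Consider the self-adjoint Fredholm operators in $H$ for which
$P_{(-\infty,0)}(A)$ and $P_{(0,\infty)}(A)$ both have infinite rank.
As in \cite{i}, the symbol $\hF$ has two possible meanings.
It is either the space of bounded operators of this kind with the norm topology,
or the space of all of them, bounded or not, with the \emph{Riesz topology}.
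The latter is pulled back from the norm topology by $A\mapsto A(1+A^2)^{-1/2}$.

Call $\eps>0$ a \emph{cut-off} for $A$ if $\pm\eps\notin\sigma(A)$
and $P_{[-\eps,\eps]}(A)$ has finite rank. This rank is the \emph{rank} of the cut-off.
A self-adjoint operator is Fredholm exactly when it has a cut-off.

\head{The four categories.}
The objects of $\hE$ are the pairs $(A,\eps)$, where $\eps$ is a cut-off for $A\in\hF$.
The numbers $\eps$ carry the discrete topology.
There is one morphism $(A,\eps)\to(A,\delta)$ whenever $\eps\leq\delta$, and there are no others.

The objects of $\hS$ are the finite-dimensional subspaces of $H$.
A morphism $V\to V'$ is a decomposition $V'=U_-\oplus V\oplus U_+$.
Morphisms are topologized as triples $(V,U_-,U_+)$,
and are composed by adding up the subspaces $U_-$ and, separately, the subspaces $U_+$.

The objects of $Q$ form a discrete set of finite-dimensional Hilbert spaces, with every dimension represented.
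A morphism $V\to V'$ is an isometric embedding $f\colon V\to V'$
together with a decomposition $V'=U_-\oplus f(V)\oplus U_+$.
Morphisms are topologized as triples $(f,U_-,U_+)$ and are composed as in $\hS$.

An object of $Q/H$ is an object $V$ of $Q$ with an isometric embedding $h\colon V\to H$.
The embeddings carry the norm topology.
A morphism $(V,h)\to(V',h')$ is a morphism $(f,U_-,U_+)$ of $Q$ with $h=h'f$.

Forgetting $\eps$ and $h$ gives functors $\hE\to\hF$ and $Q/H\to Q$,
where $\hF$ has identity morphisms only.
Passing to images in $H$ gives a functor $Q/H\to\hS$.
Finally, the functor $\hE\to\hS$ sends $(A,\eps)$ to $\im P_{[-\eps,\eps]}(A)$,
and sends $(A,\eps)\to(A,\delta)$ to the morphism with
$U_-=\im P_{[-\delta,-\eps]}(A)$ and $U_+=\im P_{[\eps,\delta]}(A)$.
We write $|\cC|$ for the classifying space of a topological category $\cC$,
that is, the ordinary geometric realization of its nerve.

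\head{Theorem A.}
\emph{For either meaning of $\hF$, these functors induce homotopy equivalences}
\[
\hF\ \lot\ |\hE|\ \lto\ |\hS|\ \lot\ |Q/H|\ \lto\ |Q|.
\]

For the space $\cF$ of all bounded Fredholm operators in $H$ there are parallel categories
$\cE$, $\cS$, $S/H$, $S$. They are defined in Section \ref{fredholm}.

\head{Theorem F.}
\emph{The corresponding functors induce homotopy equivalences}
\[
\cF\ \lot\ |\cE|\ \lto\ |\cS|\ \lot\ |S/H|\ \lto\ |S|.
\]

\head{The idea of the proof.}
In each of the four categories an object has a dimension, and the three functors between them preserve it.
A point of a classifying space is a chain of objects with weights.
For a finite set $D$ of dimensions, the \emph{slice} $|\cC|_D$ consists of the points
whose weight is divided equally among the dimensions in $D$.
A functor preserving dimension induces a homotopy equivalence if it does so on all slices.

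The slices are much simpler than the whole spaces.
The slice $|\hS|_D$ is just a space of flags $\Fl_D$, and the last three maps of Theorem A become
\begin{equation}\label{sliced}
|\hE|_D\ \lto\ \hF_D\ \lto\ \Fl_D\ \lot\ |Q/H|_D\ \lto\ |Q|_D,
\end{equation}
where $\hF_D$ is the space of operators having a cut-off of rank $d$ for every $d\in D$.
Each map in (\ref{sliced}) is handled by one explicit homotopy.
The first three homotopies are straight lines, and the fourth is a translation in $L^2$.

\head{Earlier work.}
The proof of Theorem A in \cite{i} takes, with its preliminaries, Sections 2--9 of that paper.
It inserts two more categories between $\hE$ and $\hS$,
uses Segal's theorem on coverings and the comparison theorems for simplicial spaces,
and contains two inductions over skeletons in the style of the theory of quasi-fibrations.
Clifford-linear relatives of these equivalences were studied by
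Hohnhold, Stolz and Teichner \cite{hst}, by means of configuration spaces and quasi-fibrations.

The proof below has no additional categories and no induction,
and needs no cofibration conditions on nerves.
Apart from the spectral theorem and general topology, it quotes two results:
Kuiper's theorem, and tom Dieck's theorem that being a homotopy equivalence is a local property.
Both are also used in \cite{i}.

The closest predecessor in method is Prokhorova \cite{p}.
She compares various spaces of Fredholm operators by applying tom Dieck's theorem
to coverings indexed by the \emph{positions} of spectral gaps,
and by fibering the sets of these coverings over finite-dimensional spectral data.
We index by the \emph{rank} instead, because the rank still makes sense in $\hS$, $Q/H$ and $Q$.
Other borrowed ideas are credited in the remarks after the proofs.

\section{Local homotopy equivalences}\label{local}

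\head{Numerable coverings.}
Everything in this section is known.
An open covering $(Y_a)$ is \emph{numerable} if there is a locally finite partition of unity
whose $a$th function has its support in $Y_a$.
Every open covering of a metrizable space is numerable.
The following is \cite{td}, Theorem 1, for a covering and its preimage.

\stat{Theorem (tom Dieck).}{dieck}
\emph{Let $p\colon X\to Y$ be continuous and let $(Y_a)$ be a numerable open covering of $Y$.
Suppose that $p^{-1}(O)\to O$ is a homotopy equivalence for every set
$O=Y_{a_0}\cap\ldots\cap Y_{a_n}$, $n\geq0$. Then $p$ is a homotopy equivalence.}

\head{Shrinkable maps.}
A map $p\colon X\to Y$ is \emph{shrinkable} if it has a section $s$
such that $sp$ is fiberwise homotopic to the identity.
It is \emph{locally shrinkable} if $Y$ is covered by open sets over which $p$ is shrinkable.
Shrinkability over a set implies shrinkability over its subsets.
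So Theorem \ref{dieck} contains the following result of Dold \cite{d}.

\stat{Corollary.}{dold}
\emph{A locally shrinkable map to a metrizable space is a homotopy equivalence.}\eproof

\head{Group actions.}
Say that a continuous action of a topological group $G$ on $Y$ \emph{has local sections}
if every $b\in Y$ has an open neighborhood $O$ with a continuous map $g\colon O\to G$
such that $g(y)\,b=y$ for all $y\in O$.
This property passes to invariant subspaces of $Y$.

\stat{Lemma.}{equivariant}
\emph{Let $p\colon X\to Y$ be an equivariant map of $G$-spaces with contractible fibers.
If $Y$ is metrizable and the action on $Y$ has local sections, then $p$ is a homotopy equivalence.}

\proof
The map $(y,x)\mapsto g(y)\,x$ is a homeomorphism $O\times p^{-1}(b)\to p^{-1}(O)$ over $O$.
Hence $p$ is locally shrinkable.\eproof

Let $U(H)$ be the unitary group of $H$ with the norm topology.

\stat{Lemma.}{sections}
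\emph{The action of $U(H)$ on the space of ordered decompositions $H=H_1\oplus\ldots\oplus H_r$ has local sections.}

\proof
Let $(p_k)$ be the projections of a fixed decomposition and $(q_k)$ those of a nearby one.
The operator $T=\sum q_kp_k$ is close to $1$, hence invertible, and $Tp_k=q_kT$.
So $T^*T$ commutes with every $p_k$, and the unitary $g=T(T^*T)^{-1/2}$ satisfies $gp_k=q_kg$.
It depends continuously on $(q_k)$.\eproof

\stat{Theorem (Kuiper \cite{k}).}{kuiper}
\emph{The group $U(H)$ is contractible.}

A \emph{polarization} of a Hilbert space is a self-adjoint unitary
whose two eigenspaces are both infinite-dimensional.
The next fact goes back to Atiyah and Singer \cite{as}.

\stat{Corollary.}{polarizations}
\emph{The space of polarizations of $H$ is contractible.}

\proof
Fix a polarization $J$. The map $u\mapsto uJu^{-1}$ from $U(H)$ to this space is equivariant and surjective,
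with fibers homeomorphic to $U(H)\times U(H)$.
Apply Lemmas \ref{equivariant}, \ref{sections} and Theorem \ref{kuiper}.\eproof

\section{Slices of classifying spaces}\label{slices}

\head{Weighted chains.}
A \emph{weighted chain} in a topological category $\cC$ is a chain of morphisms
$c_0\to\ldots\to c_m$ with weights $t_0,\ldots,t_m\geq0$ of sum $1$.
By definition, $|\cC|$ is the quotient of the space of all weighted chains
by the equivalence relation generated by two \emph{moves}:

(a)\quad delete a term of weight $0$, composing the adjacent morphisms if it is an inner term;\\
(b)\quad merge two terms joined by an identity morphism, adding their weights.

\head{Dimension and slices.}
A \emph{dimension} on $\cC$ is a locally constant function from the objects to $\mathbf N$
which does not decrease along morphisms.
The total weight of the terms of dimension $d$ is not changed by the moves.
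It defines a continuous function $w_d\colon|\cC|\to[0,1]$, and $\sum_d w_d=1$.

From now on $D=\{d_0<\ldots<d_n\}$ is a non-empty finite subset of $\mathbf N$. The \emph{slice} is the subspace
\[
|\cC|_D=\bigl\{\,x\in|\cC| \ \bigm|\ w_d(x)=1/(n+1)\ \text{ for all }d\in D\,\bigr\}.
\]
Its points are represented by \emph{$D$-chains}.
These are the weighted chains made of $n+1$ consecutive \emph{blocks},
the $i$th block having terms of dimension $d_i$ and total weight $1/(n+1)$.

We will use the following rule without comment.
\emph{To define a map or a homotopy on an open subset of $|\cC|$ or of $|\cC|_D$,
it suffices to give a continuous formula, invariant under the moves,
on the weighted chains or, respectively, the $D$-chains which represent its points.}
Indeed, a quotient map remains one over a closed or an open subset, and after multiplication by $[0,1]$.
Moreover, any chain representing a point of $|\cC|_D$ becomes a $D$-chain
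when its terms of dimensions outside $D$ are deleted.
This operation is continuous, and turns each move into a move or an equality.

\stat{Lemma.}{slicing}
\emph{Let $f\colon\cC\to\cC'$ be a continuous functor preserving dimension.
If $|\cC|_D\to|\cC'|_D$ is a homotopy equivalence for every $D$,
then $|f|\colon|\cC|\to|\cC'|$ is a homotopy equivalence.}

\proof
Let $O_D\subset|\cC|$ and $O'_D\subset|\cC'|$ be the open sets where $w_d>0$ for all $d\in D$.
Then $O_D=|f|^{-1}(O'_D)$.
For a chain representing a point of $O_D$ put
\[
t'_j=\frac{t_j}{(n+1)\,w_d}\quad\text{if }\dim c_j=d\in D,
\qquad t'_j=0\quad\text{if }\dim c_j\notin D.
\]
Moving the weights linearly from $t_j$ to $t'_j$ is a deformation retraction of $O_D$ onto $|\cC|_D$.
The same holds for $\cC'$, so $O_D\to O'_D$ is a homotopy equivalence.

The sets $O'_D$ are the finite intersections of the sets $\{w_d>0\}$.
By Theorem \ref{dieck} it remains to see that the latter form a numerable covering, and this is standard.
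Let $M=\max_d w_d>0$. Given $x$, choose a finite $E\subset\mathbf N$ with $\sum_{d\in E}w_d(x)>1-M(x)/4$.
Near $x$ we have $w_d<M(x)/4<M/2$ for all $d\notin E$.
So $M$ is continuous, and the functions $\max(0,\,2w_d-M)$ form a locally finite family with positive sum.
Their supports lie in the sets $\{w_d>0\}$. Divide them by their sum.\eproof

\head{Remark.}
The slices are the fibers of $|\cC|\to|\mathbf N|$ over the barycenters of simplices.
Testing maps on such fibers is familiar in stratified homotopy theory; see Douteau and Waas \cite{dw}.

\section{Operators and flags}\label{operators}

\head{Reduction to bounded operators.}
Let $\chi(t)=t/\sqrt{1+t^2}$.
By the spectral theorem, $A\mapsto\chi(A)$ is a bijection from all self-adjoint operators
onto the set $Z$ of bounded self-adjoint $B$ with $\|Bv\|<\|v\|$ for all $v\neq0$.
Also, $\eps\mapsto\chi(\eps)$ is a bijection from the cut-offs for $A$ to those for $\chi(A)$,
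and it preserves the order and the associated spectral subspaces.
So in the Riesz case we may, and will, replace $\hF$ by the intersection of the bounded version of $\hF$ with $Z$.
All we need about $Z$ is that it is convex, is invariant under unitary conjugation,
and contains the self-adjoint operators of norm less than $1$.

Thus all operators are now bounded and carry the norm topology.
By the continuous functional calculus, a cut-off $\eps$ for $A$ is a cut-off for all nearby operators,
and their spectral projections for intervals ending at $\pm\eps$ vary continuously.
In particular, the rank of $\eps$ is locally constant.

\head{Flags.}
The dimension of an object of $\hS$, $Q$ or $Q/H$ is that of its vector space.
The dimension of an object $(A,\eps)$ of $\hE$ is the rank of $\eps$.

Let $\Fl_D$ be the space of chains $V_0\to\ldots\to V_n$ in $\hS$ with $\dim V_i=d_i$. We call them \emph{flags}.
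A morphism of $\hS$ between objects of equal dimension is an identity,
so every block of a $D$-chain merges into a single term. This gives a homeomorphism
\[
|\hS|_D=\Fl_D.
\]
Write the morphisms of a flag as $V_i=U^i_-\oplus V_{i-1}\oplus U^i_+$, and put
\[
H_0=V_0,\qquad H_i=U^i_-\oplus U^i_+\quad(1\leq i\leq n),\qquad H_{n+1}=V_n^{\perp}.
\]
For $1\leq i\leq n$ let $J_i$ be the operator in $H_i\neq0$ equal to $\pm1$ on $U^i_\pm$.
A flag amounts to the decomposition of $H$ into $H_0$, the $U^i_\pm$ and $H_{n+1}$.
So $\Fl_D$ is metrizable, and by Lemma \ref{sections} the action of $U(H)$ on it has local sections.

Let $\hF_D\subset\hF$ be the open set of operators having cut-offs $\eps_0<\ldots<\eps_n$ of ranks $d_0,\ldots,d_n$.
For such an operator $A$ let $\varphi(A)\in\Fl_D$ be the image of the chain $(A,\eps_0)\to\ldots\to(A,\eps_n)$.
It does not depend on the choice of the $\eps_i$,
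since $|A|$ has no spectrum between two cut-offs of equal rank.
Locally the $\eps_i$ can be kept fixed, so $\varphi$ is continuous.

\stat{Proposition.}{flags}
\emph{The map $\varphi\colon\hF_D\to\Fl_D$ is a homotopy equivalence.}

\proof
The map is $U(H)$-equivariant, so by Lemma \ref{equivariant} it suffices to contract its fibers.
The fiber over a flag consists of the operators in $\hF$ of the form $A=A_0\oplus\ldots\oplus A_{n+1}$,
where $A_i$ acts in $H_i$ and
\begin{equation}\label{fiber}
A_i=J_i\,|A_i|,\qquad \|A_{i-1}\|<\min\sigma(|A_i|)\qquad(1\leq i\leq n+1).
\end{equation}
Here $J_1,\ldots,J_n$ are prescribed by the flag, while $J_{n+1}$ may be any polarization of $H_{n+1}$.
The inequalities say precisely that there is room for a cut-off between consecutive summands.
The polarization $J_{n+1}=A_{n+1}|A_{n+1}|^{-1}$ depends continuously on $A$.

Put $\lambda_i=i/(n+2)$ and move $A$ along the straight line to
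\[
A^\circ=0\oplus\lambda_1J_1\oplus\ldots\oplus\lambda_{n+1}J_{n+1}.
\]
At time $\tau$ the summands are $(1-\tau)A_0$ and $J_i\bigl((1-\tau)|A_i|+\tau\lambda_i\bigr)$.
So no $J_i$ changes, and the inequalities in (\ref{fiber}) become
\[
(1-\tau)\,\|A_{i-1}\|+\tau\lambda_{i-1}\ <\ (1-\tau)\min\sigma(|A_i|)+\tau\lambda_i,
\]
which are true. In the Riesz case the line stays in $Z$, because $\|A^\circ\|<1$.
Thus the fiber deformation retracts onto the space of the operators $A^\circ$.
This is the space of polarizations of $H_{n+1}$, which is contractible by Corollary \ref{polarizations}.\eproof

\head{Remark.}
Contracting the invertible part of an operator by convexity and Kuiper's theorem is a standard step;
compare \cite{i}, Propositions 8.1 and 8.2, and \cite{p}.
Here the same line also contracts the finite-dimensional part.

\section{Slices in the self-adjoint case}\label{self-adjoint}

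\stat{Lemma.}{cut-offs}
\emph{The maps $|\hE|\to\hF$ and $|\hE|_D\to\hF_D$ are homotopy equivalences.}

\proof
A point of $|\hE|$ is a pair $(A,\mu)$, where $\mu$ is a formal finite convex combination of cut-offs for $A$.
Fix such a point $(B,\nu)$. The cut-offs occurring in $\nu$ remain cut-offs, of the same ranks,
for all $A$ in an open neighborhood of $B$.
Over this neighborhood $A\mapsto(A,\nu)$ is a section, and
\[
(A,\mu)\ \longmapsto\ \bigl(A,\,(1-\tau)\,\mu+\tau\,\nu\bigr)
\]
deforms the identity fiberwise to this section.
The homotopy is continuous: it inserts the terms of $\nu$ into a weighted chain
at places which are locally constant, since the cut-offs are discrete.

If $(A,\mu)$ and $(B,\nu)$ lie in $|\hE|_D$, so does the whole path.
Both maps are surjective, so both are locally shrinkable. Apply Corollary \ref{dold}.\eproof

\stat{Lemma.}{frames}
\emph{The map $|Q/H|_D\to|\hS|_D=\Fl_D$ is a homotopy equivalence.}

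\proof
Call an object $(V,h)$ of $Q/H$ a \emph{frame} of the subspace $h(V)$.
A morphism $h(V)\to h'(V')$ of $\hS$, given by $U_-$ and $U_+$, has exactly one lift $(V,h)\to(V',h')$.
It is $(h'^*h,\ h'^*U_-,\ h'^*U_+)$, and it depends continuously on the data.
So a $D$-chain in $Q/H$ is the same as a flag $V_0\to\ldots\to V_n$ together with,
for each $i$, a finite weighted list of frames of $V_i$ of total weight $1/(n+1)$.
The moves delete a frame of weight $0$, or merge two equal adjacent frames.

The action of $U(H)$ on $\Fl_D$ has local sections.
Hence near any flag we can choose frames $o_i$ of $V_i$ depending continuously on the flag.
The one-term lists $o_0,\ldots,o_n$ define a local section.
At time $\tau$, multiply all weights of a $D$-chain by $1-\tau$,
and put $o_i$ at the head of the $i$th list with the weight $\tau/(n+1)$.
This is continuous, respects the moves, and does not change the flag.
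It is the identity for $\tau=0$ and gives the section for $\tau=1$.
So the map is locally shrinkable, and Corollary \ref{dold} applies.\eproof

\stat{Lemma.}{embeddings}
\emph{The map $|Q/H|_D\to|Q|_D$ is shrinkable, and hence is a homotopy equivalence.}

\proof
Identify $H$ with $L^2([0,\infty),\ell^2)$,
and fix for every object $V$ of $Q$ an isometric embedding $\iota_V\colon V\to\ell^2$.

A $D$-chain in $Q/H$ is the same as a pair $(x,h)$, where $x$ is a $D$-chain $V_0\to\ldots\to V_m$ in $Q$
and $h\colon V_m\to H$ is an isometric embedding.
Let $V_k\to\ldots\to V_m$ be the last block of $x$.
Its morphisms are unitary operators. Let $g_j\colon V_j\to V_m$ be their compositions, $k\leq j\leq m$.
Cut $[0,1]$ into consecutive intervals $I_k,\ldots,I_m$ of lengths $(n+1)t_k,\ldots,(n+1)t_m$,
and assign to $v\in V_m$ the step function
\[
e_x(v)=\sum\nolimits_{j=k}^m\ 1_{I_j}\cdot\iota_{V_j}\bigl(g_j^{-1}v\bigr)\ \in\ H.
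\]
Its values have norm $\|v\|$ on $[0,1]$, and it vanishes elsewhere.
Let $T_\tau\colon H\to H$ be the translation to the right by $\tau$, and put
\[
h_\tau(v)=1_{[0,\tau]}\cdot e_x(v)+\sqrt{1-\tau}\ \,T_\tau\,h(v),\qquad 0\leq\tau\leq1.
\]
The two summands are supported in $[0,\tau]$ and $[\tau,\infty)$,
and their squared norms are $\tau\|v\|^2$ and $(1-\tau)\|v\|^2$.
So $h_\tau$ is an isometric embedding, with $h_0=h$ and $h_1=e_x$.
It is continuous in $(x,h,\tau)$, because $V_m$ is locally constant and finite-dimensional,
and translations and multiplications by indicators of intervals are strongly continuous families of contractions.

The only move which affects $h$ or $e_x$ is the deletion of $V_m$ when $t_m=0$.
In that case $m>k$, and the move composes both $h$ and $e_x$ with $g_{m-1}$, hence does the same to $h_\tau$.
Therefore $x\mapsto(x,e_x)$ defines a section over $|Q|_D$,
and $(x,h)\mapsto(x,h_\tau)$ deforms the identity fiberwise to this section.\eproof

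\head{Proof of Theorem A.}
The map $|\hE|\to\hF$ is a homotopy equivalence by Lemma \ref{cut-offs}.
The other three functors preserve dimension.
On slices, $\hE\to\hS$ induces the composition of the first two maps in (\ref{sliced}),
while $Q/H\to\hS$ and $Q/H\to Q$ induce the last two.
These four maps are homotopy equivalences by Lemma \ref{cut-offs}, Proposition \ref{flags},
Lemma \ref{frames} and Lemma \ref{embeddings} respectively.
Lemma \ref{slicing} completes the proof.\eproof

\head{Remarks.}
The homotopy in Lemma \ref{cut-offs} is a local form of Segal's argument for coverings,
\cite{s1}, Proposition 4.1.
Lemma \ref{frames} uses the same device.
For $n=0$ it is part of Segal's example treated in \cite{i}, Section 6,
and Roberts \cite{r} has a general theorem on fully faithful functors in the same spirit.
These two lemmas, with Lemma \ref{slicing}, replace the inductions over skeletons in \cite{i}, Theorems 9.3 and 9.6.
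Lemma \ref{embeddings} combines two known ideas.
Points of a classifying space can be read as step functions, as in Drinfeld \cite{dr},
and spaces of isometries can be contracted by moving functions along a line, as in Dixmier and Douady \cite{dd}.

\section{Slices in the Fredholm case}\label{fredholm}

\head{The four categories.}
Let $A\in\cF$ have the polar decomposition $A=U|A|$.
A \emph{cut-off} for $A$ is now a number $\eps>0$ outside $\sigma(|A|)$ such that $P_{[0,\eps]}(|A|)$ has finite rank.
The same then holds for $|A^*|$, since $U$ identifies $|A|$ with $|A^*|$
on the complements of their finite-dimensional kernels.
The category $\cE$ is built from the pairs $(A,\eps)$ in the same way as $\hE$.

An object of $\cS$ is a pair $(V_1,V_2)$ of finite-dimensional subspaces of $H$.
A morphism $(V_1,V_2)\to(V'_1,V'_2)$ consists of decompositions $V'_k=V_k\oplus F_k$, $k=1,2$,
and a unitary $F_1\to F_2$. Morphisms are composed by taking sums.
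The objects of $S$ are the pairs of objects of $Q$.
A morphism of $S$ consists of isometric embeddings $f_k\colon V_k\to V'_k$
and a unitary from the complement of $f_1(V_1)$ in $V'_1$ to the complement of $f_2(V_2)$ in $V'_2$.
In $S/H$ the objects carry in addition isometric embeddings $h_k\colon V_k\to H$,
and the morphisms satisfy $h_k=h'_kf_k$.

The topologies and the functors $\cE\to\cF$ and $\cS\leftarrow S/H\to S$ are as before.
The functor $\cE\to\cS$ sends $(A,\eps)$ to the pair of spectral subspaces of $|A|$ and $|A^*|$ for $[0,\eps]$.
It sends $(A,\eps)\to(A,\delta)$ to their spectral subspaces $F_1,F_2$ for $[\eps,\delta]$,
with the unitary $F_1\to F_2$ induced by $U$.

\head{Flags.}
Define the dimension of a pair as $\dim V_1+\dim V_2$,
and the rank of a cut-off as the dimension of the associated pair.
Define $\Fl_D$, $\cF_D$ and $\varphi\colon\cF_D\to\Fl_D$ as in Section \ref{operators}, with $\cS$ in place of $\hS$.
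Morphisms of $\cS$ preserving dimension are identities, so again $|\cS|_D=\Fl_D$.
A flag now amounts to two decompositions and $n$ unitaries,
\[
H=H_0\oplus\ldots\oplus H_{n+1}=K_0\oplus\ldots\oplus K_{n+1},\qquad J_i\colon H_i\to K_i\quad(1\leq i\leq n),
\]
where only $H_{n+1}$ and $K_{n+1}$ have infinite dimension.

\stat{Proposition.}{fredholm-flags}
\emph{The map $\varphi\colon\cF_D\to\Fl_D$ is a homotopy equivalence.}

\proof
A pair $(u,v)\in U(H)\times U(H)$ acts on operators by $A\mapsto vAu^{-1}$.
It acts on flags by $H_i\mapsto uH_i$, $K_i\mapsto vK_i$, $J_i\mapsto vJ_iu^{-1}$, and $\varphi$ is equivariant.
The action on flags has local sections.
Indeed, for a flag $(H'_i,K'_i,J'_i)$ near a given one, Lemma \ref{sections} provides
continuously varying $u$ and $v$ with $uH_i=H'_i$ and $vK_i=K'_i$.
It remains to replace $v$ on $K_i$ by $J'_i\,u\,J_i^{-1}$ for $1\leq i\leq n$.

A fiber of $\varphi$ consists of the sums of operators $A_i\colon H_i\to K_i$ satisfying (\ref{fiber}),
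where now $J_{n+1}$ may be any unitary $H_{n+1}\to K_{n+1}$.
The straight line from the proof of Proposition \ref{flags} preserves (\ref{fiber}) by the same computation.
It deformation retracts the fiber onto the space of these unitaries, which is contractible by Theorem \ref{kuiper}.
Apply Lemma \ref{equivariant}.\eproof

\head{Proof of Theorem F.}
The proof of Lemma \ref{cut-offs} used only that cut-offs exist and persist, with their ranks,
under small perturbations. So $|\cE|\to\cF$ and $|\cE|_D\to\cF_D$ are homotopy equivalences.
By Proposition \ref{fredholm-flags}, so is $|\cE|_D\to|\cS|_D$.

The proof of Lemma \ref{frames} used only that morphisms lift uniquely and continuously to given frames,
and that frames can be chosen continuously near a flag.
Both hold for $S/H\to\cS$, a frame now being a pair of embeddings:
one transports a morphism along these embeddings, and moves frames by the local sections just constructed.
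So $|S/H|_D\to|\cS|_D$ is a homotopy equivalence.

Finally, a $D$-chain in $S/H$ is a $D$-chain in $S$ with embeddings $h_1,h_2$ of the two spaces of its last term.
The morphisms of the last block are pairs of unitaries.
Applying the formulas of Lemma \ref{embeddings} to $h_1$ and to $h_2$ separately
shows that $|S/H|_D\to|S|_D$ is shrinkable.
Lemma \ref{slicing} completes the proof.\eproof

\end{document}
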